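\documentclass{amsart}
\usepackage{amsfonts,amssymb,latexsym}

\newcommand{\SH}{\mathcal{H}}
\newcommand{\SK}{\mathcal{K}}
\newcommand{\SO}{\mathcal{O}}
\newcommand{\SP}{\mathcal{P}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FM}{\mathfrak{M}}
\newcommand{\oFM}{\overline{\mathfrak{M}}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\slv}{\operatorname{SL}(V)}
\newcommand{\glv}{\operatorname{GL}(V)}
\newcommand{\pglv}{\operatorname{PGL}(V)}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[1]{\par\medskip\noindent\textit{\textbf{#1}}\par\smallskip}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{definition}[proposition]{Definition}
\newtheorem*{theoremI}{Theorem I}
\theoremstyle{remark}
\newtheorem{example}[proposition]{Example}

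\title[The moduli space of conic bundles]
{A short construction of the moduli space of conic bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{Mathematics Subject Classification: Primary 14D22, Secondary 14D20}

\begin{document}

\begin{abstract}
A conic bundle on a curve is a vector bundle together with a quadratic
form, possibly degenerate, with values in a line bundle. G\'omez and Sols
constructed a projective moduli space for these objects in rank at most
three. We give a short construction, valid in every rank. The
Hilbert--Mumford weight is computed by one summation by parts, and the
usual estimates for sections of subsheaves are replaced by one application
of Serre duality. The original theorem also asserts that the stable locus
is a fine moduli space. We show that this assertion is false, and prove a
corrected form of it.
\end{abstract}

\maketitle

\section{Introduction}

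This paper gives a new proof of the main theorem of G\'omez and Sols
\cite{G-S1}, the existence of a moduli space of semistable conic bundles.
The point is to write stability as a single inequality, which has the same
form for subsheaves of a bundle and for subspaces of its space of sections.

We work over an algebraically closed field $k$ of characteristic zero. Fix a
smooth connected projective curve $X$ of genus $g$, a line bundle $L$ on $X$,
integers $r>0$ and $d$, and a rational number $\tau>0$. Schemes are of finite
type over $k$.

\begin{definition}
A conic bundle of type $(r,d,L)$ consists of a vector bundle $E$ on $X$ of
rank $r$ and degree $d$ and a nonzero homomorphism $Q:\Sym^2E\to L$. An
isomorphism of conic bundles is an isomorphism of vector bundles which
respects the forms up to a nonzero scalar. A conic bundle is simple if all
its automorphisms are scalars.
\end{definition}

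The condition $Q\neq0$ is implicit in \cite{G-S1}, where $Q$ is recorded as a
point of a projective space. We regard $Q$ as a symmetric bilinear form. For
a subbundle $F\subset E$, put $c_Q(F)=0$ if $Q(F,E)=0$, put $c_Q(F)=2$ if
$Q(F,F)\neq0$, and put $c_Q(F)=1$ otherwise. When $r=3$, subbundles
$E_1\subset E_2$ of ranks $1$ and $2$ form a \emph{critical filtration} if
$Q(E_1,E_2)=0$, $c_Q(E_1)=1$ and $c_Q(E_2)=2$. As usual, the symbol $(\leq)$
stands for $\leq$ in the semistable case and for $<$ in the stable case.

\begin{definition}[\cite{G-S1}]\label{defGS}
For $r\leq3$, a conic bundle $(E,Q)$ is (semi)stable if

(ss.1) every subbundle $F\neq0,E$ satisfies
$$
\frac{\deg F-c_Q(F)\tau}{\rk F}\;(\leq)\;\frac{d-2\tau}{r},
$$

(ss.2) every critical filtration satisfies $\deg E_1+\deg E_2\;(\leq)\;d$.
\end{definition}

These conditions can be merged into one. For a coherent sheaf $F$ on $X$ put
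$$
\delta(F)=\deg F-\frac{d-2\tau}{r}\rk F=\chi(F)-a\rk F,
\qquad\text{where}\quad a=\frac{d-2\tau}{r}+1-g .
$$
The function $\delta$ is additive in exact sequences, and $\delta(E)=2\tau$.

\begin{definition}\label{defpairs}
Let $E$ be a coherent sheaf of rank $r$ and degree $d$ with a nonzero form
$Q:\Sym^2E\to L$. An orthogonal pair $(A,B)$ consists of subsheaves
$A\subset B\subset E$ with $Q(A,B)=0$. The pair $(0,E)$ is called trivial. We
call $(E,Q)$ (semi)stable if every nontrivial orthogonal pair satisfies
\begin{equation}\label{pairs}
\delta(A)+\delta(B)\;(\leq)\;2\tau .
\end{equation}
An orthogonal pair giving equality, trivial or not, is called semistabilizing.
\end{definition}

If $(E,Q)$ is semistable then $E$ is locally free. Indeed, its torsion
subsheaf $A$ gives an orthogonal pair $(A,E)$, and $\delta(A)$ is the length
of $A$.

\begin{lemma}\label{agree}
For conic bundles with $r\leq3$, definitions \ref{defGS} and \ref{defpairs}
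are equivalent.
\end{lemma}

\begin{proof}
Condition (ss.1) reads $\delta(F)\,(\leq)\,c_Q(F)\tau$. This is \eqref{pairs}
for the pair $(F,E)$, $(F,F)$ or $(0,F)$, according as $c_Q(F)$ is $0$, $1$
or $2$. Condition (ss.2) is \eqref{pairs} for $(E_1,E_2)$.

Conversely, assume (ss.1) and (ss.2). Saturation preserves orthogonal pairs,
and it strictly increases $\delta$ on a subsheaf which is not saturated. So
we need only test nontrivial pairs of subbundles $(A,B)$. The pair $(0,0)$
satisfies \eqref{pairs} strictly, and $(E,E)$ is not orthogonal, so we may
assume that one of $A,B$ is different from $0$ and $E$. Note that
$\delta(F)=c_Q(F)\tau$ for $F=0,E$. If $c_Q(A)+c_Q(B)\leq2$, we obtain
\eqref{pairs} by adding the inequalities for $A$ and $B$. Otherwise
$c_Q(A)=1$ and $c_Q(B)=2$, because $Q(A,A)=0$. Then
$0\subsetneq A\subsetneq B\subsetneq E$, so $r=3$ and $A\subset B$ is a
critical filtration.
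\end{proof}

From now on $r$ is arbitrary and we use definition \ref{defpairs}.

A \emph{family} over a scheme $T$ is a triple $(E_T,Q_T,N)$, where $E_T$ is a
vector bundle on $X\times T$, $N$ is a line bundle on $T$, and
$Q_T:\Sym^2E_T\to L\boxtimes N$ defines a conic bundle of type $(r,d,L)$ on
each fibre. Its \emph{twist} by a line bundle $M$ on $T$ is
$(E_T\otimes M,Q_T,N\otimes M^2)$. Two families are \emph{equivalent} if one
is isomorphic to a twist of the other. The moduli functors assign to $T$ the
set of equivalence classes of families with fibres of the stated kind. A
moduli space is \emph{coarse} if it corepresents the functor, and \emph{fine}
if it represents it.

\begin{theoremI}
Fix $(r,d,L)$ and $\tau$.

(i) Semistable conic bundles of type $(r,d,L)$ have a projective coarse
moduli space $\oFM$. Its closed points are the S-equivalence classes.

(ii) The stable conic bundles form an open subscheme $\FM\subset\oFM$, which
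is a coarse moduli space for them. Its closed points are the isomorphism
classes.

(iii) The simple stable conic bundles form an open subscheme
$\FM^\circ\subset\FM$, on which a universal family exists \'etale locally. If
$r$ or $d$ is odd, $\FM^\circ$ is a fine moduli space.

(iv) An open subscheme of $\FM$ which is not contained in $\FM^\circ$ is not
a fine moduli space.
\end{theoremI}

S-equivalence is defined in subsection \ref{secS}. For $r\leq3$, parts (i)
and (ii) contain every assertion of \cite[Theorem I]{G-S1} but one, namely
that $\FM$ is fine. \emph{That assertion is false}, and parts (iii) and (iv)
take its place. It fails in rank $3$ on every curve of positive genus (example
\ref{exorth}). When $r$ and $d$ are both even, even $\FM^\circ$ may carry no
universal family (example \ref{exline}). Stable conic bundles which are not
simple are well known, see \cite{R,O}, and the later theorem of \cite{G-S2}
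claims only a coarse moduli space.

The proof in \cite{G-S1} computes the Hilbert--Mumford weight in seven cases,
subdivides a cone of weights, bounds auxiliary families of subsheaves by the
estimates of \cite{K-N}, and takes limits in two twisting parameters. The
constructions of Schmitt \cite{Sch1,Sch2} and of \cite{G-S2} cover all ranks
and much more general objects. They pass through a notion of semistability
in terms of sections and weighted filtrations, and the comparison with it
rests on estimates of Le Potier--Simpson type. A further argument is then
needed to reduce to filtrations of length two, see \cite{Sch2,G-G-M,L-P}.
The proof below is special to quadratic forms on curves, and needs none of
these steps. It consists of identity \eqref{identity}, which computes all the
weights, and lemma \ref{key}, which removes $H^1$ from the subsheaves that
occur. It applies as soon as $(d-2\tau)/r>2g-1$.

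Several ingredients are borrowed. The parameter space and its linearization
are those of \cite{G-S1}, which follows \cite{Si} and \cite{H-L1}.
Inequality \eqref{pairs} is the two-step stability condition of
\cite{G-G-M}, with one of the two Higgs fields set to zero; see also
\cite{L-P,O}. Writing a weight as a sum over the steps of a filtration is
standard, as in \cite{Ki}, and the passage back and forth between subspaces
and subsheaves is in the spirit of \cite{A-K}. Taking the kernel of a map to
$H^0(K_X)$ is a classical device, used in \cite{G-S1} to prove that
$H^1(E)=0$. What we add is its iteration on every subspace, in a way that
respects inclusions, and the pairing of the steps of a filtration in
\eqref{identity}. We use no result of these papers. Our only inputs are
general facts on Quot schemes and geometric invariant theory (GIT), stated
where they are needed.

\section{GIT construction}

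In \ref{secbound} we bound the semistable conic bundles. In \ref{seccon} we
compare their stability with GIT stability and form the quotient, and in
\ref{secS} we describe its points. We write $\pi$ for any projection
$X\times T\to T$.

\subsection{Boundedness}\label{secbound}

Fix a line bundle $\SO_X(1)$ of degree one. Replacing $(E,L)$ by
$(E(m),L(2m))$ preserves stability and families, and replaces $a$ by $a+m$.
So in this section and in \ref{secuniv} we may and do assume that
$$
a>g .
$$

\begin{lemma}\label{bounded}
If $(E,Q)$ is semistable, then $H^1(E)=0$ and $E$ is globally generated.
\end{lemma}

\begin{proof}
It is enough to show that $H^1(E(-x))=0$ for all $x\in X$. If this fails,
there is a nonzero map $E\to K_X(x)$. Its image $I$ has
$\delta(I)\leq\delta(K_X(x))=g-a<0$. Its kernel $B$ therefore has
$\delta(B)>2\tau$, and the pair $(0,B)$ violates \eqref{pairs}.
\end{proof}

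\subsection{Construction and proof of main theorem}\label{seccon}

Let $V$ be a vector space of dimension $p=d+r(1-g)=ra+2\tau$. Let $\SH$ be the
Quot scheme of quotients $q:V\otimes\SO_X\to E$ of rank $r$ and degree $d$,
with universal quotient $E_\SH$ and universal kernel $\SK$. Let $\SP$ be the
projective space of lines in $\Sym^2V^\vee\otimes H^0(L)$. Define
$Z\subset\SH\times\SP$ by the condition that the tautological form on $V$,
with values in $L\boxtimes\SO_\SP(1)$, vanish on $\SK\otimes V$. This is a
closed subscheme: for large $m$ it is the zero scheme of the map of vector
bundles $\pi_*\SK(m)\otimes V\to H^0(L(m))\otimes\SO_\SP(1)$.

A point of $Z$ is thus a pair $z=(q,Q)$, where $Q$ is a nonzero form on $E$
given up to a scalar. The group $\glv$ acts on $Z$ by composition, with the
scalars acting trivially, and the tautological triple $(E_Z,Q_Z,\SO_\SP(1))$
is equivariant. We call $z$ \emph{good} if $V\to H^0(E)$ is bijective. Orbits
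of good points correspond to isomorphism classes of pairs $(E,Q)$, and
stabilizers to automorphism groups. By lemma \ref{bounded}, every semistable
conic bundle comes from a good point.

The scheme $\SH$ is projective, and $\Lambda=\det\pi_*E_\SH(l)$ is very ample
for large $l$ \cite[2.2.4, 2.2.5]{H-L2}. Fix such an $l$, so large that
$\eps=a/l$ satisfies
\begin{equation}\label{epsilon}
(1+2\eps)g<a .
\end{equation}
We linearize the action of $\slv$ on $Z$ in the very ample line bundle
$\Lambda^{n_1}\otimes\SO_\SP(n_2)$, where $n_1,n_2$ are positive integers with
$n_1/n_2=\eps/\tau$.

\smallskip
\textbf{Notation.} Let $z\in Z$. For a subspace $U\subset V$, let
$E_U=q(U\otimes\SO_X)$ and
\begin{equation}\label{theta}
\begin{aligned}
\theta(U)&=(1+\eps)\dim U-\eps\,\chi(E_U(l))\\
&=\dim U-a\rk E_U+\eps\,(\dim U-\chi(E_U)).
\end{aligned}
\end{equation}
Then $\theta(0)=0$ and $\theta(V)=2\tau$. An orthogonal pair of subspaces is
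a pair $U\subset U'$ with $Q(U,U')=0$. It is trivial if it is $(0,V)$, and
semistabilizing if $\theta(U)+\theta(U')=2\tau$.

\begin{proposition}\label{HM}
A point $z\in Z$ is GIT (semi)stable if and only if every nontrivial
orthogonal pair of subspaces satisfies
\begin{equation}\label{spaces}
\theta(U)+\theta(U')\;(\leq)\;2\tau .
\end{equation}
\end{proposition}

\begin{proof}
A grading $V=\bigoplus_{n\in\ZZ}V^n$ defines a one-parameter subgroup
$\lambda$, acting by $t^n$ on $V^n$. Put
$$
V_n=\bigoplus_{i\leq n}V^i,\qquad E_n=E_{V_n},\qquad\theta_n=\theta(V_n),
\qquad c=\min\{i+j:Q(V^i,V^j)\neq0\}.
$$
As $t\to0$, the quotient $q\circ\lambda(t)$ tends to
$\bigoplus V^n\otimes\SO_X\to\bigoplus E_n/E_{n-1}$, and the weight of
$\Lambda$ at this limit is $\sum n\,\chi((E_n/E_{n-1})(l))$
\cite[4.4.3, 4.4.4]{H-L2}. The point $Q$ of $\SP$ tends to the sum of its
components with $i+j=c$, and contributes the weight $c$. So the
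Hilbert--Mumford criterion \cite[4.2.11]{H-L2} says that $z$ is (semi)stable
if and only if
$$
\eps\sum_n n\,\chi\big((E_n/E_{n-1})(l)\big)+\tau c\;(\leq)\;0
$$
for all nontrivial gradings with $\sum n\dim V^n=0$. For such gradings the
left side equals
$$
w=\tau c-\sum_n n\,(\theta_n-\theta_{n-1}).
$$
Since $\theta(V)=2\tau$, shifting the grading leaves $w$ unchanged. Multiplying
all degrees by a positive integer multiplies $w$ by that integer. We may
therefore drop the normalization: $z$ is (semi)stable if and only if
$w\,(\leq)\,0$ for every grading with at least two nonzero pieces.

\step{GIT (semi)stability implies \eqref{spaces}}
Let $(U,U')$ be a nontrivial orthogonal pair. We may assume that it is not
$(0,0)$. Choose a grading in degrees $-1,0,1$ with $V_{-1}=U$ and $V_0=U'$. It
has at least two nonzero pieces, because $(V,V)$ is not orthogonal. We have
$c\geq0$, and hence
$$
\theta(U)+\theta(U')-2\tau=w-\tau c\leq w\;(\leq)\;0 .
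$$

\step{Condition \eqref{spaces} implies GIT (semi)stability}
Take any grading. We have $\theta_n=0$ for $n\ll0$ and $\theta_n=2\tau$ for
$n\gg0$. For large $s$, summation by parts gives
$$
w=\tau c-2\tau s+\sum_{n<s}\theta_n=\sum_{n=c-s}^{s-1}(\theta_n-\tau).
$$
The range of the last sum is symmetric under $n\mapsto c-1-n$. Thus
\begin{equation}\label{identity}
\tau c-\sum_n n\,(\theta_n-\theta_{n-1})
=\frac12\sum_{i+j=c-1}(\theta_i+\theta_j-2\tau).
\end{equation}
This computation is valid for every integer $c$. For our value of $c$, the
subspaces $V_i$ and $V_j$ with $i+j=c-1$ form an orthogonal pair, so no term
on the right is positive. If the grading has two nonzero pieces, at least one
of these pairs is nontrivial. Hence $w\,(\leq)\,0$.
\end{proof}

It remains to compare $\theta$ with $\delta$. On a curve $H^1$ is right
exact, and $E_{U_1+U_2}$ is a quotient of $E_{U_1}\oplus E_{U_2}$. So each
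$U\subset V$ has a \emph{largest} subspace $U^\circ$ with
$H^1(E_{U^\circ})=0$. The operation $U\mapsto U^\circ$ respects inclusions.

\begin{lemma}\label{key}
For every $z\in Z$ and $U\subset V$ we have $\theta(U)\leq\theta(U^\circ)$,
with equality only if $U=U^\circ$.
\end{lemma}

\begin{proof}
Suppose that $U\neq U^\circ$. Then $H^1(E_U)\neq0$, and Serre duality gives a
nonzero map $\varphi:E_U\to K_X$. Let $W$ be the kernel of the induced map
$U\to H^0(K_X)$, so that $1\leq\dim U/W\leq g$. Since
$\Hom(E_{U^\circ},K_X)=0$, we have $U^\circ\subset W$, and hence
$W^\circ=U^\circ$.

The sheaf $G=E_U/E_W$ surjects onto the image of $\varphi$, so $\rk G\geq1$.
It is globally generated, so $\deg G\geq0$ and $\chi(G)\geq-g\rk G$. By
\eqref{theta} and \eqref{epsilon},
$$
\theta(U)-\theta(W)=(1+\eps)\dim U/W-\eps\chi(G)-a\rk G
\leq\big((1+2\eps)g-a\big)\rk G<0 .
$$
By induction on the dimension, $\theta(W)\leq\theta(W^\circ)=\theta(U^\circ)$.
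\end{proof}

\begin{proposition}\label{compare}
A point $z\in Z$ is GIT (semi)stable if and only if it is good and $(E,Q)$ is
(semi)stable. If $z$ is semistable, then $F\mapsto H^0(F)$ and $U\mapsto E_U$
give inverse bijections between semistabilizing pairs of subsheaves and
semistabilizing pairs of subspaces.
\end{proposition}

\begin{proof}
We use proposition \ref{HM} throughout.

\step{Step 1. A GIT semistable point is good}
Let $U$ be the kernel of $V\to H^0(E)$. Then $E_U=0$ and $(U,V)$ is
orthogonal, so $(1+\eps)\dim U=\theta(U)\leq0$ and $U=0$. The pair
$(0,V^\circ)$ gives $\theta(V^\circ)\leq2\tau=\theta(V)$, so $V^\circ=V$ by
lemma \ref{key}. Hence $H^1(E)=0$ and $h^0(E)=p=\dim V$.

\step{Step 2. Two inequalities at a good point}
Identify $V$ with $H^0(E)$. Let $F\subset E$ be a subsheaf and $U=H^0(F)$.
Then $E_U\subset F$ and $\chi(E_U)\leq h^0(E_U)=\dim U$, so \eqref{theta}
gives
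\begin{equation}\label{up}
\delta(F)\leq h^0(F)-a\rk F\leq\theta(H^0(F)).
\end{equation}
Equality throughout forces $\rk E_U=\rk F$ and $\chi(E_U)=\dim U=\chi(F)$,
and hence $E_U=F$.

Now let $U\subset V$ be any subspace. We have
$\dim U^\circ\leq h^0(E_{U^\circ})=\chi(E_{U^\circ})$, so lemma \ref{key} and
\eqref{theta} give
\begin{equation}\label{down}
\theta(U)\leq\theta(U^\circ)\leq\delta(E_{U^\circ}).
\end{equation}
Equality throughout forces $U=U^\circ=H^0(E_U)$.

\step{Step 3. The two stability conditions agree at a good point}
The operations $F\mapsto H^0(F)$ and $U\mapsto E_{U^\circ}$ both take
orthogonal pairs to orthogonal pairs. By \eqref{up} and \eqref{down}, the
functions $\delta(A)+\delta(B)$ and $\theta(U)+\theta(U')$ therefore have the
same maximum over orthogonal pairs. On either side, semistability means that
this maximum is $2\tau$.

A pair attaining the maximum is taken to a pair attaining it, and both its
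members give equality in \eqref{up} or \eqref{down}. The equality cases in
step 2 then yield the stated bijections, under which the trivial pairs
correspond. On either side, stability means that only the trivial pair attains
the maximum.
\end{proof}

\begin{proof}[Proof of theorem I, (i) and (ii)]
By Mumford's theorem (\cite{M-F-K}, \cite[4.2.10]{H-L2}), $Z^{ss}$ has a
projective good quotient $\oFM$ by $\slv$, in particular a categorical one.
Moreover $Z^s$ is the preimage of an open subscheme $\FM$, which is its
geometric quotient. By proposition \ref{compare}, the tautological triple
restricts to a family of semistable conic bundles on $Z^{ss}$, and the closed
points of $\FM$ are the isomorphism classes of stable conic bundles.

Let $(E_T,Q_T,N)$ be a semistable family. By lemma \ref{bounded}, the sheaf
$\pi_*E_T$ is locally free of rank $p$, commutes with base change and
generates $E_T$. Let $R\to T$ be its bundle of frames, a Zariski locally
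trivial principal $\glv$-bundle. On $X\times R$ the bundle $E_T$ is a quotient
of $V\otimes\SO$, and $Q_T$ makes $N^{-1}$ a line subbundle of
$\Sym^2V^\vee\otimes H^0(L)\otimes\SO_R$. By proposition \ref{compare} these
data define an equivariant morphism
\begin{equation}\label{frames}
h:R\to Z^{ss},
\end{equation}
and the pullback of the tautological family by $h$ is equivariantly isomorphic
to the pullback of the given family. The morphism $h$ descends to a
classifying map $T\to\oFM$. This map is natural in $T$. It is unchanged by
twisting, because a twist is locally trivial on $T$.

Consider any natural transformation from the moduli functor to $\Hom(-,Y)$.
Applied to the tautological family, which is equivariant, it gives an
invariant morphism $Z^{ss}\to Y$. This factors through a unique morphism
$\oFM\to Y$. Every family is locally a pullback of the tautological one, so
the whole transformation factors through $\oFM\to Y$. Hence $\oFM$ is a coarse
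moduli space, and the same argument on $Z^s$ applies to $\FM$. The closed
points of $\oFM$ are identified in proposition \ref{Sequiv} below.
\end{proof}

\subsection{S-equivalence}\label{secS}

In \cite{G-S1}, S-equivalence is defined as having the same image in $\oFM$,
and is then described by graded objects. We start from graded objects and
prove that the relation is the same.

Let $(E,Q)$ be semistable. A \emph{semistabilizing filtration} consists of an
integer $c$ and an increasing filtration $(E_n)_{n\in\ZZ}$, with $E_n=0$ for
$n\ll0$ and $E_n=E$ for $n\gg0$, such that $(E_i,E_j)$ is a semistabilizing
pair whenever $i\leq j$ and $i+j=c-1$. Put $\gr_n=E_n/E_{n-1}$. For $i+j=c$
the form $Q$ induces a pairing $\gr_i\otimes\gr_j\to L$. The \emph{graded
object} is $\bigoplus\gr_n$ with these pairings, all others being zero. For
example, a semistabilizing pair gives such a filtration with $c=0$, $E_{-2}=0$,
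$E_{-1}=A$, $E_0=B$ and $E_1=E$. Two semistable conic bundles are
\emph{S-equivalent} if they have semistabilizing filtrations with isomorphic
graded objects.

\begin{proposition}\label{Sequiv}
Every graded object is a semistable conic bundle. Two semistable conic bundles
have the same image in $\oFM$ if and only if they are S-equivalent.
\end{proposition}

\begin{proof}
We use two general facts of GIT. The limit of $z\in Z^{ss}$ under a
one-parameter subgroup lies in $Z^{ss}$ if and only if the weight $w$ is zero,
and then it has the same image as $z$. Each fibre of $Z^{ss}\to\oFM$ contains
a unique closed orbit, and every point of the fibre has a one-parameter limit
in that orbit \cite[Theorem 1.4]{Ke}. So it suffices to show that the graded
objects of $(E,Q)$ are exactly the limits of $z$ with $w=0$.

If a grading of $V$ has $w=0$, every term on the right of \eqref{identity}
vanishes. By proposition \ref{compare} the sheaves $E_{V_n}$ form a
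semistabilizing filtration. The limit described in the proof of proposition
\ref{HM} is its graded object.

Conversely, given a semistabilizing filtration $(E_n)$ with integer $c$,
choose a grading with $V_n=H^0(E_n)$. By proposition \ref{compare} we have
$E_{V_n}=E_n$, and the right side of \eqref{identity} vanishes. Let
$c'=\min\{i+j:Q(V^i,V^j)\neq0\}$. Then $c'\geq c$, and the weight of the
grading is $w=\tau(c'-c)$. Semistability gives $c'=c$ and $w=0$, and the limit
is again the graded object.
\end{proof}

\section{Properties of the stable locus}

\subsection{Universal families}\label{secuniv}

We now determine how much of $\FM$ can be a fine moduli space.

\begin{proof}[Proof of theorem I, (iii)]
The simple stable conic bundles correspond to the set $Z^\circ\subset Z^s$ of
points with trivial stabilizer in $\pglv$. By Luna's slice theorem, a good
quotient is a principal bundle, \'etale locally trivial, near the image of a
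closed orbit with trivial stabilizer \cite[4.2.12, 4.2.13]{H-L2}. So the image
$\FM^\circ$ of $Z^\circ$ is open, and $Z^\circ\to\FM^\circ$ is a principal
$\pglv$-bundle. Pulling back the tautological family by \'etale local sections
gives the local universal families.

Fix $x\in X$. The scalars of $\glv$ act with weight $1$ on $E_Z$. They act
with weights $2$, $r$ and $p$ on the equivariant line bundles $\SO_\SP(1)$,
$\det(E_Z|_{x\times Z^\circ})$ and $\det V\otimes\SO_{Z^\circ}$. If $r$ or $d$
is odd then $\gcd(2,r,p)=1$, so some product $M$ of powers of these line
bundles has weight $1$. The scalars act trivially on the twist of the
tautological family by $M^{-1}$. This twist therefore descends to a family
$\mathcal{U}$ over $\FM^\circ$, whose classifying map is the identity.

Take a family of simple stable conic bundles over $T$, with classifying map
$f$, and let $h$ be as in \eqref{frames}. The equivariant line bundle $h^*M$
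descends to a line bundle $M_T$ on $T$. The twist of the family by $M_T^{-1}$
and the family $f^*\mathcal{U}$ have equivariantly isomorphic pullbacks to
$R$, so they are isomorphic. Thus $f\mapsto f^*\mathcal{U}$ is inverse to
taking the classifying map.
\end{proof}

\begin{proof}[Proof of theorem I, (iv)]
Let $\sigma$ be a nonscalar automorphism of a stable conic bundle $(E,Q)$,
rescaled so that it preserves $Q$. Stable points have finite stabilizers in
$\pglv$, so a power of $\sigma$ is a scalar, necessarily $\pm1$. Hence
$\sigma$ has finite order $n$. Decompose $E=\bigoplus_{j\in\ZZ/n}E^j$ into
eigenbundles. At least two of them are nonzero, and $Q(E^i,E^j)=0$ unless
$i+j=0$.

Let $T$ be an elliptic curve with a line bundle $\eta$ of order exactly $n$.
Then $Q$ induces a form on $E_T=\bigoplus E^j\boxtimes\eta^j$ with values in
$L\boxtimes\SO_T$. Every fibre of this family is isomorphic to $(E,Q)$, so it
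has the same classifying map as the constant family. But the restriction of
$E_T$ to $x\times T$ is a sum of line bundles which are not all isomorphic,
whereas any twist of the constant family restricts to a sum of copies of one
line bundle. By the Krull--Schmidt theorem the two families are not equivalent.
\end{proof}

\subsection{Orthogonal bundles and plane conics}

Two examples show that both restrictions in theorem I (iii) are needed. The
first uses a familiar kind of stable orthogonal bundle \cite{R}.

\begin{example}\label{exorth}
Let $g\geq1$, $L=\SO_X$, $d=0$ and $r=3$, with $\tau$ arbitrary. Choose
pairwise nonisomorphic line bundles $\xi_1,\xi_2,\xi_3$ with
$\xi_i^2\cong\SO_X$, and let $(E,Q)$ be their orthogonal direct sum. An
orthogonal pair has $\rk A+\rk B\leq3$, because $Q$ is nondegenerate. It has
$\deg A\leq0$ and $\deg B\leq0$, because $E$ is a semistable vector bundle. So
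$$
\delta(A)+\delta(B)=\deg A+\deg B+\tfrac{2\tau}{3}(\rk A+\rk B)\leq2\tau .
$$
If equality holds, $A$ and $B$ have degree zero, so each is a sum of some of
the $\xi_i$. Then $Q(A,A)=0$ forces $A=0$, and hence $B=E$. Thus $(E,Q)$ is
stable. It has the nonscalar automorphism $\operatorname{diag}(-1,1,1)$, so
$\FM$ is not fine, by theorem I (iv).

This example contradicts \cite[Lemma 1.5]{G-S1}, on which the claim of
fineness rests. The proof of that lemma subtracts a scalar from an
automorphism, and the difference need not be a morphism of conic bundles.
\end{example}

\begin{example}\label{exline}
Let $X=\PP^1$, $L=\SO_X(2)$, $r=2$, $d=0$ and $\tau<1$, and put $S=H^0(L)$. An
isomorphism $Q:\Sym^2k^2\to S$ defines a conic bundle $(\SO_X^{\oplus2},Q)$.
Line subbundles of degree zero have $c_Q=2$, and all others have negative
degree, so (ss.1) holds strictly. The conic bundle is therefore stable, and it
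is simple because $\Sym^2f$ is a scalar only if $f$ is.

The quotient of the space of such $Q$ by $\operatorname{GL}_2$ is the variety
$C\subset\PP^5$ of smooth conics in the plane $\PP(S)$ of lines in $S$, the
form $Q$ corresponding to the conic $\{[Q(v,v)]\}$. The classifying map is
invariant, so it gives a morphism $C\to\FM^\circ$. Suppose that $\FM^\circ$
carries a family whose fibre at each point is the conic bundle represented by
that point. Pull it back to a family $(E_C,Q_C,N)$ over $C$. Then $\pi_*E_C$
is locally free of rank two, and a nonzero rational section $v$ of it gives a
rational section $[Q_C(v,v)]$ of the universal conic over $\PP^5$.

No such section exists. The universal conic is a $\PP^4$-bundle over $\PP(S)$,
so its Picard group is generated by the hyperplane classes of $\PP(S)$ and
$\PP^5$. These have degrees $2$ and $0$ on a general fibre over $\PP^5$, while
the closure of a rational section would have degree $1$. Hence neither
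$\FM^\circ$ nor $\FM$ carries a universal family, even in this weak sense.
\end{example}

\end{document}
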